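\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\title{\bfseries Eventual log-concavity of spreading solutions:\\
a complete criterion and sharp Hessian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a spreading solution of $u_t=\Delta u+f(u)$ in $\R^N$, $N\ge2$, with compactly supported data becomes log-concave. For monostable, ignition and bistable reactions, this happens if and only if the front is pulled and the critical travelling wave is log-concave. In that case we find the order of $-D_x^2\log u$ at every point and in every direction, and the exact asymptotics of its infimum. For $f(u)=u-u^2$ the infimum is equivalent to a positive constant times
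$t^{(N-1)/2+(\sqrt2-1)(N+2)/2}e^{-2(\sqrt2-1)t}$.
This replaces the lower bound $ct^{-1}e^{-2(\sqrt2-1)t}$ of Liang and Zhen by the optimal one.
The proof uses barriers for the phase of the wave, the Appell transform in the leading edge, and an expansion of the front profile to order $1/t$.
\end{abstract}

\section{Introduction}

\subsection{Spreading fronts and concavity questions}

We study the Cauchy problem
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad t>0,\quad x\in\R^N,\qquad u(0,x)=u_0(x),
\end{equation}
where $N\ge2$ and
\begin{equation}\label{data}
u_0\in L^\infty(\R^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,\qquad \operatorname{supp}u_0\subset B_{R_*}(0).
\end{equation}
The reaction satisfies
\begin{equation}\label{f}
f\in C^2([0,\infty)),\quad f(0)=f(1)=0,\quad \gamma:=-f'(1)>0,\quad f<0\text{ on }(1,\infty),
\end{equation}
and has one of the three classical types:
\begin{itemize}
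\item monostable: $f'(0)>0$ and $f>0$ on $(0,1)$;
\item ignition: $f=0$ on $[0,s_0]$ and $f>0$ on $(s_0,1)$, for some $s_0\in(0,1)$;
\item bistable: $f'(0)<0$, $f<0$ on $(0,s_0)$, $f>0$ on $(s_0,1)$, and $\int_0^1f>0$.
\end{itemize}
We assume that the solution spreads,
\begin{equation}\label{spread}
u(t,\cdot)\to1\quad\text{locally uniformly as }t\to\infty,
\end{equation}
which is automatic in the monostable case \cite{AW}. Let $c_*>0$ be the minimal wave speed and $U$ the corresponding profile:
\begin{equation}\label{wave}
U''+c_*U'+f(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
\end{equation}
The front is \emph{pulled} if $f'(0)>0$ and $c_*=2\sqrt{f'(0)}$. In all other cases, including ignition and bistable reactions, we call it \emph{pushed}. The KPP condition $f(s)\le f'(0)s$ is sufficient for a pulled front, but not necessary \cite{HR}.

The position of the front is well studied. For KPP reactions, the logarithmic delay is due to Bramson \cite{Br} on the line and to G\"artner \cite{Ga} in $\R^N$; see also \cite{Du}. Roquejoffre, Rossi and Roussier-Michon \cite{RRM} proved convergence to $U$ with a directional phase for $f(u)=u-u^2$, and Wang \cite{Wa} treats smooth KPP reactions as a special case of an interface problem. Pulled fronts without the KPP condition were studied on the line by Giletti \cite{Gi} and by An, Henderson and Ryzhik \cite{AHR}. For bistable reactions in $\R^N$, see Uchiyama \cite{Uc}.

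Lee and V\'azquez \cite{LV} showed that the heat flow of compactly supported data becomes log-concave. Recently, Liang and Zhen \cite[Theorem~1.1]{LZ} proved the same for $f(u)=u-u^2$ and smooth data, with the estimate
\begin{equation}\label{LZ}
D_x^2\log u(t,x)\le-\frac ct\,e^{-2(\sqrt2-1)t}\,\id\qquad(t\ge T,\ x\in\R^N).
\end{equation}
Their argument uses the sign of $f''$. In \cite{LZ2} they treat general reactions for the Stefan problem. There, log-concavity eventually holds if the logarithm of the semi-wave has a negative second derivative, and fails if that derivative is positive somewhere.

We ask for which reactions the solution of \eqref{eq} becomes log-concave, and what the true size of $D_x^2\log u$ is. Unlike in the Stefan problem, strict log-concavity of the profile turns out not to be sufficient.

\subsection{Main results}

Assumptions \eqref{data}--\eqref{spread} are in force throughout.

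\begin{theorem}[Criterion for eventual log-concavity]\label{thm1}
There is $T>0$ with the following properties.
\begin{itemize}
\item[(i)] If the front is pulled and $(\log U)''\le0$ on $\R$, then $D_x^2\log u(t,x)<0$ for all $t\ge T$ and $x\in\R^N$.
\item[(ii)] In every other case, $u(t,\cdot)$ is not log-concave for any $t\ge T$.
\end{itemize}
\end{theorem}

For a pulled front we rescale so that $f'(0)=1$ and $c_*=2$. After a translation, $U(z)\sim z^me^{-z}$ as $z\to+\infty$, with $m\in\{0,1\}$. KPP reactions have $m=1$, and $m=0$ occurs at the transition to pushed fronts. Write $\rho=|x|$, $\omega=x/|x|$, $H=-(\log U)''$, and
\begin{equation}\label{notation}
k=\frac N2+m,\qquad r=\rho-2t+k\log t,\qquad \mu=\sqrt{1+\gamma}-1,\qquad \kappa=\frac{N-1}2+\mu k.
\end{equation}
The symbol $\asymp$ means that each side is at most a constant times the other, in the sense of quadratic forms for matrices. Constants depend only on $N,f,u_0$ unless otherwise indicated.

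\begin{theorem}[Two-sided pointwise bounds]\label{thm2}
In case (i), for all large $t$ and all $x\in\R^N$ we have $0<u<1$ and
\begin{equation}\label{main}
-D_x^2\log u\;\asymp\;H\bigl(U^{-1}(u)\bigr)\,\omega\otimes\omega+(1-u)\Bigl(\frac1{1+\rho}+\frac1t\Bigr)\id ,
\end{equation}
where $\omega$ is arbitrary if $x=0$. Moreover, $1-u\asymp1$ for $r\ge0$, and
\begin{equation}\label{size}
1-u\asymp\Bigl(\frac t{1+\rho}\Bigr)^{(N-1)/2}e^{\mu r}\qquad(r\le0).
\end{equation}
\end{theorem}

Let $s^\infty\in C(\Sph)$ be the limiting phase from Proposition~\ref{p:phase}, so that $u=U(r+s^\infty(\omega))+o(1)$. Put $A_*=\lim_{z\to-\infty}e^{-\mu z}(1-U(z))$ and
\begin{equation}\label{Psi}
\Psi(x)=C_*\int_{\Sph}e^{\mu(s^\infty(e)+e\cdot x)}\,de,\qquad
C_*=A_*\Bigl(\frac\mu\pi\Bigr)^{(N-1)/2}\Bigl(\frac\mu{1+\mu}\Bigr)^{\kappa}.
\end{equation}

\begin{theorem}[The optimal uniform rate]\label{thm3}
In case (i),
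\[
\lim_{t\to\infty}t^{-\kappa}e^{2\mu t}\inf_{x\in\R^N}\lambda_{\min}\bigl(-D_x^2\log u(t,x)\bigr)
=\min_{x\in\R^N}\lambda_{\min}\bigl(D^2\Psi(x)\bigr)\in(0,\infty).
\]
\end{theorem}

For $f(u)=u-u^2$ we have $m=1$ and $\mu=\sqrt2-1$. Theorem~\ref{thm3} thus improves \eqref{LZ} by the factor $t^{\kappa+1}$, and no better rate is possible. The corresponding one-dimensional power $t^{3\mu/2}$ is known for $1-u$ from the lower deviations of branching Brownian motion \cite{DS,CHM}.

\begin{corollary}[Examples]\label{cor}
\textup{(a)} Case (i) holds if the front is pulled and, for some $s_1\in[0,1)$, $f(s)/s$ is nondecreasing on $(0,s_1)$ and nonincreasing on $(s_1,1)$.

\textup{(b)} For $f(u)=u(1-u)(1+\nu u)$ with $\nu\ge0$, the solution becomes log-concave if and only if $\nu\le2$.

\textup{(c)} There are KPP reactions for which case (ii) holds.
\end{corollary}

For $\nu>2$ the wave in (b) has the form $1/(1+e^{\lambda z})$, which is strictly log-concave, and yet $u$ is not. This obstruction comes from the curvature of the front. We make no claim about pushed fronts when $N=1$, or about the degenerate case $f'(1)=0$.

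\subsection{Proof strategy and organization}

Section~\ref{s:prelim} sets up comparison with functions $U(Z(t,x))$, in the spirit of Fife and McLeod \cite{FM}. In Section~\ref{s:pushed} we show that ahead of a pushed front, $u$ is comparable to the tail of the wave over a distance of order $t$, but is much larger further out. This excludes log-concavity.

For pulled fronts, Section~\ref{s:pulled} compares $U^{-1}(u)$ with the phase of a Gaussian and proves that their difference converges. This extends the convergence in \cite{RRM} to the reactions and the region needed here. Section~\ref{s:outer} treats the invaded interior and the leading edge. In the leading edge we use the point amplitude of \cite{LZ}. As an Appell transform it nearly solves the heat equation, so one rescaling covers all distances ahead of the front.

Section~\ref{s:front} treats the remaining entries of the Hessian. For the angular entries we adapt the rigidity argument for rotation derivatives in \cite[Section~4]{LZ2}. For the radial entry, $H$ may vanish, and the sign is then decided at order $1/t$. We compute this term from the normal velocity of the level sets and show that its sign is favourable. The underlying picture, a profile that follows the instantaneous speed, appears formally in \cite{EvS}. Section~\ref{s:end} completes the proofs.

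\section{The wave and comparison in the phase variable}\label{s:prelim}

Put $g(s)=f(s)/s$, which is $C^1$ on $[0,\infty)$, and
\[
Y=-U'/U,\qquad H=Y',\qquad b=-U''/U'=Y-H/Y.
\]
We use the classical tail behaviour of $U$ \cite{AW,HR}. If $\mu>0$ solves $\mu^2+c_*\mu=\gamma$, then
\begin{equation}\label{rear}
1-U\sim A_*e^{\mu z},\quad b\to-\mu,\quad Y\sim\mu(1-U),\quad H\sim\mu^2(1-U)\qquad(z\to-\infty).
\end{equation}
For a pushed front, $U\sim Ce^{-\lambda z}$ and $Y,b\to\lambda$ as $z\to+\infty$, where $\lambda>c_*/2$ is the larger root of $\lambda^2-c_*\lambda+f'(0)=0$.

For a pulled front, $V=e^zU$ solves $V''=(1-g(U))V$, and the coefficient decays exponentially at $+\infty$. So $V$ approaches a nonzero affine function exponentially fast, and we normalize $V\sim z^m$. Set $W=e^{2z}(U')^2=(V-V')^2$, so that $W'=2(1-b)W$. As $z\to+\infty$,
\begin{equation}\label{tail}
1-Y=\frac mz+O(z^{-2}),\quad 1-b=\frac mz+O(z^{-2}),\quad z^2H\to m,\quad W=z^{2m}\bigl(1+O(z^{-1})\bigr).
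\end{equation}
If $m=0$, then $1-b=O(e^{-z})$. We also have $b'=(1-b)^2+f'(U)-1$.

Comparison with the ODE and with the heat equation gives
\begin{equation}\label{crude}
0<u\le1+Ce^{-\gamma t/2},\qquad u\le C\exp\Bigl(Ct-\frac{(\rho-R_*)_+^2}{4t}\Bigr).
\end{equation}
For $t\ge1$ the Hessian of $u$ is bounded, and hence $|\nabla u|\le C\sqrt u$.

We often use the following form of interior regularity \cite{Li}. Suppose that $v_t=\Delta v+Pv$ in a cylinder, with $|P|+|\nabla P|\le C$. By $W^{2,1}_p$ estimates for $v$ and $\nabla v$, the H\"older norms of $v,\nabla v,D^2v$ in a smaller cylinder with the same top are at most $C\sup|v|$. In particular, uniform convergence of such solutions implies local convergence of two spatial derivatives.

The next estimate goes back to Jones \cite{Jo}.

\begin{lemma}\label{l:refl}
For $\rho>R_*$ and all $i,j$, we have $|x_iu_j-x_ju_i|\le R_*|\nabla u|$.
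\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $x\cdot e\ge R_*$. Comparing $u$ with its reflection in the plane through $x$ normal to $e$ gives $\partial_eu(t,x)\le0$. These $e$ fill a cap of angular radius $\arccos(R_*/\rho)$ about $\omega$. Thus $-\nabla u$ makes an angle at most $\arcsin(R_*/\rho)$ with $\omega$.
\end{proof}

For a function $Z(t,x)$, define
\begin{equation}\label{R}
\cR[Z]=Z_t+c_*-\Delta Z+b(Z)\bigl(|\nabla Z|^2-1\bigr).
\end{equation}

\begin{lemma}\label{l:crit}
Let $j\in\{2,3\}$ and $C_1>0$. For large $t$, the function $(1\pm t^{-j})U(Z)$ satisfies the supersolution inequality (sign $+$) or the subsolution inequality (sign $-$) for \eqref{eq} at every point where
\[
\pm\cR[Z]\le-t^{-7/4},\qquad\text{or}\qquad Z\le-\tfrac12\log^2t\ \text{ and }\ |\cR[Z]|\le C_1 .
\]
\end{lemma}

\begin{proof}
For $v=(1\pm t^{-j})U(Z)$, equation \eqref{wave} and Taylor's formula give
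\[
v_t-\Delta v-f(v)=(1\pm t^{-j})U'\,\cR[Z]\pm t^{-j}\bigl[f(U)-Uf'(U)+O(U/t)\bigr].
\]
For a fixed $L$ and large $t$, the bracket is at least $\gamma/2$ if $Z\le-L$, and at least $-C|U'|$ if $Z\ge-L$. This settles the first case. In the second case, $|U'(Z)|$ is smaller than any power of $1/t$.
\end{proof}

\begin{lemma}\label{l:init}
\textup{(a)} Let $T$ be large. Suppose that $Z(x)\le-\log^2T$ for $\rho\le T^{2/3}$, and that $Z(x)\le T^{-3/4}\rho^2$ otherwise. Then $u(\sqrt T,\cdot)\le(1+T^{-3})U(Z)$.

\textup{(b)} If $T>1$ and $Z(x)\ge\delta\rho^2-C$ with $\delta>0$, then $u(t_1,\cdot)\ge(1-T^{-3})U(Z)$ for all large $t_1$.
\end{lemma}

\begin{proof}
(a) For $\rho\le T^{2/3}$, use the first bound in \eqref{crude}. Otherwise the second one gives $u(\sqrt T,x)\le e^{-\rho^2/(5\sqrt T)}\le U(T^{-3/4}\rho^2)$.

(b) Fix $s>0$. For large $t_1$ we have $u(t_1-s,\cdot)\ge1/2$ on $B_1$. Since $f(u)\ge-Cu$, it follows that $u(t_1,x)\ge c_se^{-\rho^2/(2s)}$. If $s$ is large, this exceeds $U(Z)$ outside a ball that does not depend on $t_1$. Inside that ball, use \eqref{spread}.
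\end{proof}

\section{Pushed fronts}\label{s:pushed}

\begin{proposition}\label{p:pushed}
If the front is pushed, then $u(t,\cdot)$ is not log-concave for any large $t$.
\end{proposition}

Rescale so that $\lambda=1$. Then $c_*<2$ and $f'(0)=c_*-1$. In this section only, let
\[
r=\rho-c_*t+\frac{N-1}{c_*}\log t,\qquad \varepsilon=\frac{2-c_*}5 .
\]

\begin{lemma}\label{l:pushed}
For large $t$, we have $u\asymp e^{-r}$ on $0\le r\le\varepsilon t$.
\end{lemma}

\begin{proof}
Smooth $\rho$ inside $B_1$. For a large constant $M$, set
\[
Z^\pm=r\pm\bigl(t^{-1/2}-\Gamma\bigr),\qquad \Gamma(t,r)=\frac{Mr_+^2}{t^2}+\frac{(r-\varepsilon t)_+^2}t .
\]
These functions are $C^{1,1}$, which suffices for comparison. With $e_0=(N-1)(\frac1{c_*t}-\frac1\rho)$, we have for $\rho\ge1$
\[
\pm\cR[Z^\pm]=-\tfrac12t^{-3/2}-\Gamma_t+\Gamma_{rr}\pm e_0-(2b-c_*+e_0)\Gamma_r\pm b\Gamma_r^2 .
\]
For $r\le-\log^2t$, the residual is bounded. For $|r|\le\log^2t$, all terms after the first are $O(t^{-2}\log^2t)$. For $r\ge\log^2t$, we have $e_0=O(1/t)$ and
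\[
-\Gamma_t\le\frac rt\,\Gamma_r,\qquad
\Gamma_{rr}\le\Bigl(\frac1r+\frac1{M\varepsilon}\Bigr)\Gamma_r,\qquad
|e_0|\le\frac{Cr}{t^2}\le\frac CM\Gamma_r .
\]
Therefore
\[
\pm\cR[Z^\pm]\le-\tfrac12t^{-3/2}-\Gamma_r\Bigl[2b-c_*-\frac rt\mp b\Gamma_r-\frac C{M\varepsilon}-o(1)\Bigr].
\]
For the upper sign we restrict to $r\le2\varepsilon t$, where $\Gamma_r\le2\varepsilon+o(1)$. For the lower sign we use $b\Gamma_r\ge(r/t-\varepsilon)_+$. In both cases $b(Z^\pm)=1+o(1)$, so the bracket is positive once $M$ is large. By Lemma~\ref{l:crit}, for $t\ge T$ the function $(1+t^{-3})U(Z^+)$ is a supersolution on $r\le2\varepsilon t$, and $(1-t^{-3})U(Z^-)$ is a subsolution on $\R^N$.

Lemma~\ref{l:init}(b) now gives $u(t+t_1-T,\cdot)\ge(1-t^{-3})U(Z^-)$.

For the upper bound, put $t_0=T-\sqrt T$. Apply Lemmas~\ref{l:crit} and~\ref{l:init}(a) to the planar phases $x\cdot e-c_*t+t^{-1/2}$, $e\in\Sph$. This gives $u(t-t_0,x)\le2U(\rho-c_*t)$. On $r=2\varepsilon t$ this bound lies below $U(Z^+)$, because $\Gamma\ge\varepsilon^2t$ there. Hence $u(t-t_0,\cdot)\le(1+t^{-3})U(Z^+)$ on $r\le2\varepsilon t$.

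Fixed shifts in time change $r$ by $O(1)$, and $\Gamma$ is bounded for $r\le\varepsilon t+O(1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pushed}]
Suppose that $u(t,\cdot)$ is log-concave. Along a ray, $\log(e^ru)$ is concave in $r$, and it is bounded on $[0,\varepsilon t]$ by Lemma~\ref{l:pushed}. Hence
\begin{equation}\label{concbound}
e^ru\le C_2\qquad(0\le r\le3t),
\end{equation}
with $C_2$ independent of $t$.

Fix $M>1$, and let
\[
t_0=t/M,\qquad \alpha=(N-1)\Bigl(\frac1{c_*}-\frac12\Bigr)>0,\qquad \bar\rho(s)=\Bigl(c_*+\frac\varepsilon2\Bigr)t_0+2(s-t_0).
\]
For $t_0\le s\le t$ and $|\rho-\bar\rho(s)|\le\frac\pi2t_0^{3/4}$, define
\[
v=c_0\,t_0^{-\alpha}\rho^{-(N-1)/2}e^{-(\rho-c_*s)}e^{-(s-t_0)t_0^{-4/3}}\cos\frac{\rho-\bar\rho(s)}{t_0^{3/4}} .
\]
Using $f'(0)=c_*-1$, we find
\[
v_s-\Delta v-f'(0)v=\Bigl(-t_0^{-4/3}+t_0^{-3/2}+\frac{(N-1)(N-3)}{4\rho^2}\Bigr)v .
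\]
Since $v\le e^{-\varepsilon t_0/4}$ and $f(v)\ge f'(0)v-Cv^2$, the function $v$ is a subsolution when $t_0$ is large. By Lemma~\ref{l:pushed}, $v\le u$ at $s=t_0$ for some $c_0>0$ independent of $M$. Thus $v\le u$ at $s=t$.

At $\rho=\bar\rho(t)\le2t$ this yields $e^ru\ge cM^\alpha e^{-Mt_0^{-1/3}}$. Taking first $M$ and then $t$ large contradicts \eqref{concbound}.
\end{proof}

\section{The limiting phase of a pulled front}\label{s:pulled}

From now on the front is pulled, and we use \eqref{notation}. Log-concavity of $U$ is not assumed until Section~\ref{ss:radial}. Introduce
\begin{equation}\label{sigma}
\sigma=\frac{\rho^2}{4t}-t+k\log t=r+\frac{(r-k\log t)^2}{4t}.
\end{equation}

\begin{proposition}\label{p:global}
For large $t$, we have $u\le(1+t^{-3})U(r-C)$ on $\R^N$. For each $K$ there is $C_K$ such that, for large $t$,
\[
(1-2t^{-3})U(\sigma+C_K)\le u\le(1+t^{-3})U(\sigma-C_K)\qquad(\rho\le Kt).
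\]
\end{proposition}

\begin{proposition}\label{p:phase}
There is $s^\infty\in C(\Sph)$ with the following property. For each $\varepsilon>0$ there is $d>0$ such that, for $t\ge d^{-2}$ and $|\rho/t-2|\le d$,
\[
(1-t^{-2})U(\sigma+s^\infty(\omega)+\varepsilon)\le u\le(1+t^{-2})U(\sigma+s^\infty(\omega)-\varepsilon).
\]
\end{proposition}

\subsection{Global and local barriers}

Let $F(z)=(1+z_+)^{m-2}$. By \eqref{rear}, \eqref{tail} and the formula for $b'$,
\begin{equation}\label{F}
|1-b|+|b'|\le CF,\qquad |m-(1-b)z|\le C(1+z_-)F .
\end{equation}
Define $J$ by $J(0)=0$ and $J'(z)=W(z)^{-1}\int_{-\infty}^zWF$. Then
\begin{equation}\label{J}
J''+2(1-b)J'=F,\qquad J'\asymp1,\qquad J'(z)=J'(\infty)+O(1/z)\quad(z\to+\infty).
\end{equation}
For $a$ in a fixed bounded set, put $z=\sigma+a$ and $\zeta=J(z)$. Given $\omega_0\in\Sph$ and $d>0$, let $\eta=\zeta/(td)$ and
\[
\chi=t^{-1/4}\Bigl(M+\arctan\frac\zeta{\sqrt t}\Bigr),\qquad
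\varphi=\frac14-\frac{|\omega-\omega_0|^2}{d^2}-\frac1{td^2}+\eta+M_1\eta^2,
\]
\[
\mathcal B_d=\bigl\{t\ge d^{-2},\ |\omega-\omega_0|\le d,\ z\ge-\log^2t,\ \eta\le1/(4M_1)\bigr\}.
\]

\begin{lemma}\label{l:barrier}
There are $M,M_1\ge1$ such that $Z^\pm=z\pm(\chi+\varepsilon\varphi)$ satisfies $\pm\cR[Z^\pm]\le-t^{-5/4}$ in each of the following cases:
\begin{itemize}
\item[(a)] $\varepsilon=0$, $z\ge-\log^2t$, and $t$ is large;
\item[(b)] $\varepsilon>0$ and $d>0$ are small, and $(t,x)\in\mathcal B_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=(\sigma-k\log t)/t$. Then $|\nabla\sigma|^2=1+\ell$ and $\sigma_t-\Delta\sigma=-2-\ell+m/t$. For $Z=z+h(t,z,\omega)$ and $b=b(Z)$, we obtain
\begin{equation}\label{Rz}
\cR[Z]=\frac mt-(1-b)\ell+h_t+\Bigl(\ell+\frac mt\Bigr)h_z-(1+\ell)\bigl(h_{zz}+2(1-b)h_z\bigr)-\frac{\Delta_Sh}{\rho^2}+b|\nabla h|^2,
\end{equation}
where $\Delta_S$ is the spherical Laplacian.

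Take $h=\pm\psi(t,\zeta,\omega)$ with $\psi_\zeta\ge0$, and with $|\psi|$ so small that $2|b(Z)-b(z)|J'\le F(z)/2$. For $z\ge-\log^2t$, \eqref{F} and \eqref{J} give
\begin{equation}\label{Rpsi}
\pm\cR[Z]\le\frac{CF(z)\log^2t}t-\frac{1+\ell}2F(z)\psi_\zeta+\cT\psi+C|\nabla\psi|^2,
\end{equation}
where
\[
\cT\psi=\psi_t+(\ell+m/t)J'\psi_\zeta-(1+\ell)(J')^2\psi_{\zeta\zeta}-\rho^{-2}\Delta_S\psi .
\]

We have $\chi_\zeta=t^{-3/4}(1+\zeta^2/t)^{-1}$ and $|\ell|\le C(|\zeta|+\log t)/t$. Hence
\[
\cT\chi+2C|\nabla\chi|^2\le(C'-M/4)t^{-5/4}\le-3t^{-5/4}
\]
for a suitable $M$. Suppose that $\psi_\zeta\ge\chi_\zeta$. If $z\le\sqrt t$, then $\chi_\zeta\ge ct^{-3/4}$, and the first two terms in \eqref{Rpsi} have a nonpositive sum. If $z\ge\sqrt t$, the first term is at most $t^{-5/4}$. Consequently, wherever $\varepsilon\varphi_\zeta\ge0$ and $|\varepsilon\varphi|$ is small,
\begin{equation}\label{Rphi}
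\pm\cR[Z^\pm]\le-2t^{-5/4}+\varepsilon\cT\varphi+C\varepsilon^2|\nabla\varphi|^2 .
\end{equation}
This proves (a).

In $\mathcal B_d$ we have $1/d\le\sqrt t$. For small $d$ it follows that $|\eta|\le1/(4M_1)$, $\varphi_\eta\in[\frac12,\frac32]$, $|\varphi|\le3$, $z\le t$, and $\ell$ is small. Also $|\nabla\varphi|\le C/(td)$, and
\[
\cT\varphi\le\frac{C-cM_1}{t^2d^2}+\frac{\varphi_\eta}{t^2d}\bigl[(z-a-k\log t+m)J'-J\bigr].
\]
The bracket is $O(\log^2t)$ by \eqref{J}. So $\cT\varphi\le-(td)^{-2}+t^{-5/4}$ if $M_1$ is large and $d$ is small. For small $\varepsilon$, (b) follows from \eqref{Rphi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:global}]
Take $a=\varepsilon=0$. For $z\le-\log^2t$ we have $-1\le\ell\le0$, so the residual \eqref{Rz} is bounded. By Lemmas~\ref{l:barrier}(a) and~\ref{l:crit}, the functions $(1\pm t^{-3})U(\sigma\pm\chi)$ are a supersolution and a subsolution on $\R^N$ for $t\ge T$. By Lemma~\ref{l:init}, they bound $u(t-t_0,\cdot)$ from above and $u(t+t_1,\cdot)$ from below, for some fixed $t_0,t_1\ge0$.

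Finally, $\sigma\ge r$. A fixed shift in time changes $r$ by $O(1)$, and it changes $\sigma$ by $O_K(1)$ on $\rho\le Kt$.
\end{proof}

\subsection{The Appell transform and convergence of the phase}

Set $\tau=-1/t$, $\xi=x/t$, and
\begin{equation}\label{Phi}
\Phi(\tau,\xi)=t^{N/2}e^{\rho^2/(4t)-t}u=t^{-m}e^\sigma u .
\end{equation}
Then
\begin{equation}\label{appell}
\Phi_\tau=\Delta_\xi\Phi+P\Phi,\qquad P=t^2(g(u)-1),\qquad |P|\le Ct^2u,\quad|\nabla_\xi P|\le Ct^3\sqrt u .
\end{equation}
For large $t$, $\sigma\ge1$ and $|\xi|\le K$, Proposition~\ref{p:global} gives
\begin{equation}\label{Phibound}
\Phi\asymp_K(\sigma/t)^m,\qquad u\le C_K\sigma e^{-\sigma},\qquad\text{where }\ \frac\sigma t=\frac{|\xi|^2}4-1+\frac{k\log t}t .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:phase}]
Fix $\omega_0$ and let $\mathcal C_d=\{t\ge d^{-2},\ |\xi-2\omega_0|\le d\}$. Define
\begin{align*}
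\underline s&=\sup\{a:\ u\le(1+t^{-2})U(\sigma+a)\text{ in some }\mathcal C_d\},\\
\overline s&=\inf\{a:\ u\ge(1-t^{-2})U(\sigma+a)\text{ in some }\mathcal C_d\}.
\end{align*}
By Proposition~\ref{p:global}, these numbers are finite and $\underline s\le\overline s$. The same proposition shows that, for bounded $a$ and large $t$, both defining inequalities hold automatically where $\sigma\le-\frac12\log^2t$. As functions of $\omega_0$, $\underline s$ is lower semicontinuous and $\overline s$ is upper semicontinuous. By compactness of $\Sph$, it suffices to prove that $\underline s=\overline s$. Suppose that $\underline s<\overline s$.

Let $\Phi_d(s,y)=d^{-m}\Phi(d^2s,2\omega_0+dy)$ and $y_1=y\cdot\omega_0$. Consider $-3\le s<0$ and $y$ in a compact subset of $\{y_1>0\}$. As $d\to0$, we have $td\to\infty$ and $\sigma/(td)\to y_1$ uniformly. By \eqref{appell} and \eqref{Phibound}, $\Phi_d$ is bounded and its potential $d^2P$ tends to zero. Along a sequence $d\to0$, therefore, $\Phi_d$ converges locally uniformly, up to $s=0$, to a caloric function $\Phi_0$ with
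\[
e^{-\overline s}y_1^m\le\Phi_0\le e^{-\underline s}y_1^m .
\]
Both bounds are caloric, and at least one is strict at $(-2,\omega_0)$. By the strong maximum principle, that bound is strict for $-1\le s\le0$ and $y_1>0$.

Suppose that it is the upper bound. In the variables $(s,y)$, the face $\eta=1/(4M_1)$ of $\mathcal B_d$ stays in a compact subset of $\{-1\le s\le0,\ y_1>0\}$. Hence there is a small $\varepsilon>0$ such that $u\le U(\sigma+\underline s+\varepsilon)$ on this face, for all small $d$ in the sequence. Take $a=\underline s-\varepsilon/16$ and compare $u$ in $\mathcal B_d$ with the supersolution $(1+t^{-2})U(Z^+)$ given by Lemmas~\ref{l:barrier}(b) and~\ref{l:crit}. For small $d$, they are ordered on the parabolic boundary:
\begin{itemize}
\item On $\eta=1/(4M_1)$ we have $\varphi\le3/4$, so $Z^+\le\sigma+\underline s+\varepsilon$.
\item On $t=d^{-2}$ and on $|\omega-\omega_0|=d$ we have $\varphi\le-1/4$, so $Z^+\le\sigma+a$. The definition of $\underline s$ applies, since $\mathcal B_d\subset\mathcal C_{Cd}$.
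\item On $z=-\log^2t$ the inequality is automatic.
\end{itemize}
Thus $u\le(1+t^{-2})U(Z^+)$ in $\mathcal B_d$.

For small $d'$, the set $\mathcal C_{d'}\cap\{z\ge-\log^2t\}$ lies in $\mathcal B_d$, and $\varphi\ge1/8$ on it. Hence $u\le(1+t^{-2})U(\sigma+\underline s+\varepsilon/16)$ throughout $\mathcal C_{d'}$. This contradicts the definition of $\underline s$.

If the lower bound is the strict one, the same argument with $(1-t^{-2})U(Z^-)$ and $a=\overline s+\varepsilon/16$ contradicts the definition of $\overline s$.
\end{proof}

\section{The invaded interior and the leading edge}\label{s:outer}

\subsection{Asymptotics in the invaded interior}

\begin{proposition}\label{p:inner}
Uniformly as $t\to\infty$ and $r\to-\infty$,
\[
1-u(t,x)=(1+o(1))\,t^\kappa e^{-2\mu t}\Bigl(1+\frac\rho{2\mu t}\Bigr)^\kappa\Psi(x).
\]
\end{proposition}

\begin{proof}
Let $E(t,y)$ solve $E_t=E_{yy}$ on $\R$ with $E(0,y)=y_+^\kappa$, and set
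\[
B(t,x)=\frac{C_*}{(2\mu)^\kappa}\int_{\Sph}e^{\mu(s^\infty(e)+e\cdot x-2t)}E(t,e\cdot x+2\mu t)\,de .
\]
Since $\mu^2+2\mu=\gamma$, we have $\mathcal LB=0$ for $\mathcal L=\partial_t-\Delta+\gamma$. Moreover, $t^{-\kappa}E(t,ty)\to y_+^\kappa$ locally uniformly, and the directions with $e\cdot x\le\rho-\sqrt t$ contribute negligibly to the integral. So $B$ is equivalent to the asserted expression, uniformly on $\rho\le2t$.

Laplace's method gives
\begin{equation}\label{laplace}
\Psi(x)\sim C_*\Bigl(\frac{2\pi}{\mu\rho}\Bigr)^{(N-1)/2}e^{\mu(\rho+s^\infty(\omega))}\qquad(\rho\to\infty).
\end{equation}
By the choice of $\kappa$ and $C_*$, we have $B\sim A_*e^{\mu(r+s^\infty(\omega))}$ for bounded $r$. For $r\le0$ and large $t$,
\begin{equation}\label{Bsize}
ce^{-2\mu t}\le B\asymp\Bigl(\frac t{1+\rho}\Bigr)^{(N-1)/2}e^{\mu r}\le C(1+|r|)^{(N-1)/2}e^{\mu r}.
\end{equation}

The function $w=1-u$ solves $\mathcal Lw=n(w)$, where $n(w)=\gamma w-f(1-w)$. For small $|w|$ we have $|n(w)|\le Cw^2$ and $|n'(w)|\le C|w|$. Fix $\varepsilon\in(0,1)$ and put
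\[
B_\pm=(1\pm\varepsilon)B,\qquad w_\pm=B_\pm\mp C_3B_\pm^2 .
\]
We have $\mathcal L(B_\pm^2)\le-\gamma B_\pm^2$. For large $C_3$, it follows that $w_+$ is a supersolution and $w_-$ is a subsolution wherever $B$ is small.

Choose $L$ and then $T$ large. On $\{r\le-L,\ t\ge T\}$, both $|w|$ and $B$ are small, by Proposition~\ref{p:global} and \eqref{Bsize}. On $r=-L$ we have $w_-\le w\le w_+$, by Proposition~\ref{p:phase} and \eqref{rear}. Fix $\gamma'\in(2\mu,\gamma)$. For large $L$ and $T$, the differences $w-w_+$ and $w_--w$ are subsolutions of linear equations with absorption coefficient at least $\gamma'$. Hence both are at most $Ce^{-\gamma't}$, which is $o(B)$ by \eqref{Bsize}. Since $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

Propositions~\ref{p:global} and~\ref{p:inner}, with \eqref{Bsize}, show that $u<1$ for large $t$, that $1-u\asymp1$ for $r\ge0$, and that \eqref{size} holds.

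\subsection{The logarithmic Hessian in the leading edge}

Write $q=\log u$.

\begin{proposition}\label{p:edge}
Uniformly as $t\to\infty$ and $r\to+\infty$,
\[
\nabla q=-\frac x{2t}+\frac{m\omega+o(1)}r+O(t^{-1}),\qquad
D^2q=-\frac{\id}{2t}-\frac{m\,\omega\otimes\omega+o(1)}{r^2}+O(t^{-2}).
\]
\end{proposition}

We first supplement \eqref{Phibound} for large $|\xi|$.

\begin{lemma}\label{l:far}
There is $K$ such that $\Phi\asymp\int u_0(y)e^{\xi\cdot y/2}\,dy$ for $t\ge1$ and $|\xi|\ge K$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula,
\[
\Phi=(4\pi)^{-N/2}\int u_0(y)e^{\xi\cdot y/2-|y|^2/(4t)}\;\mathbb E\exp\Bigl(\int_0^t\bigl(g(u(s,X_s))-1\bigr)ds\Bigr)dy .
\]
Here $X_s=s\xi+(1-s/t)y+\beta_s$, where $\beta$ is a Brownian bridge whose coordinates have variance at most $2s$.

Let $\mathfrak l$ be the measure of the set of $s\le t$ with $|\beta_s|\ge Ks/4$. At all other times $s\ge8R_*/K$ we have $|X_s|\ge R_*+Ks/2$. For large $K$, \eqref{crude} then gives $u(s,X_s)\le Ce^{-s}$. So the exponent has modulus at most $C+C_1\mathfrak l$, where $C_1=\sup|g(u)-1|$. For large $K$,
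\[
\mathbb Ee^{C_1\mathfrak l}\le1+C_1\int_0^te^{C_1s}\,\mathbb P\bigl(|\beta_s|\ge Ks/4\bigr)\,ds\le C .
\]
Jensen's inequality gives $\mathbb Ee^{-C_1\mathfrak l}\ge1/C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:edge}]
By \eqref{Phi},
\[
\nabla q=-\frac x{2t}+t^{-1}\nabla_\xi\log\Phi,\qquad D^2q=-\frac\id{2t}+t^{-2}D^2_\xi\log\Phi .
\]
Take a sequence with $t_n,r_n\to\infty$, and put $d_n=r_n/t_n$.

\emph{Case 1: $d_n\to0$.} On $-1\le s\le0$, $|y|\le1/2$, let
\[
\Phi_n(s,y)=d_n^{-m}\Phi(\tau_n+d_n^2s,\xi_n+d_ny).
\]
In this cylinder $1/t=1/t_n+d_n^2|s|$, so $td_n\to\infty$ uniformly. The function $p\mapsto p\log(1/p)$ is increasing and subadditive near zero. Hence $\log t/t$ varies by at most $d_n^2\log(d_n^{-2})=o(d_n)$, and
\[
\sigma/(td_n)=1+y\cdot\omega_n+o(1).
\]
Proposition~\ref{p:phase} now gives $\Phi_n-e^{-s^\infty(\omega_n)}(1+y\cdot\omega_n)^m\to0$ uniformly. The rescaled potential and its gradient are $O(\sigma^3\sqrt u)=o(1)$, so two spatial derivatives converge as well. At the origin we obtain
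\[
d_n\nabla_\xi\log\Phi=m\omega_n+o(1),\qquad d_n^2D_\xi^2\log\Phi=-m\,\omega_n\otimes\omega_n+o(1).
\]

\emph{Case 2: $d_n\ge d_0>0$.} Consider a backward cylinder of small fixed size with top centre $(\tau_n,\xi_n)$. In it, $t$ is large and $r\ge d_0t/2$. By Proposition~\ref{p:global}, $P$ and $\nabla_\xi P$ are bounded there. By \eqref{Phibound} or Lemma~\ref{l:far}, $\Phi\asymp\Phi(\tau_n,\xi_n)$. Interior regularity then bounds $\nabla_\xi\log\Phi$ and $D_\xi^2\log\Phi$ at $(\tau_n,\xi_n)$.

Every sequence has a subsequence falling under one of the two cases, which proves the proposition.
\end{proof}

\section{Angular and radial estimates at the front}\label{s:front}

Consider a sequence with $t_n,\rho_n\to\infty$ and $r_n\le\sqrt{t_n}$, and choose coordinates in which $x_n=\rho_ne_1$. Evaluate $u$ at $(t_n+s,x_n+y)$, and put $\varsigma=y_1-2s$. By Propositions~\ref{p:phase} and~\ref{p:inner} and by \eqref{laplace}, along a subsequence one of the following holds:
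\begin{equation}\label{limits}
\begin{aligned}
&r_n\to-\infty&&\text{and}\quad(1-u)/(1-u(t_n,x_n))\to e^{\mu\varsigma};\\
&r_n\text{ converges}&&\text{and}\quad u\to U(z_*+\varsigma)\ \text{ for some }z_*\in\R;\\
&r_n\to+\infty&&\text{and}\quad u/u(t_n,x_n)\to e^{-\varsigma}.
\end{aligned}
\end{equation}
The convergence is locally uniform, together with two spatial derivatives. At $(t_n,x_n)$ it follows that
\begin{equation}\label{first}
-q_\rho\asymp1-u,\qquad u_{\rho\rho}=O(|u_\rho|),\qquad q_{\rho\rho}=O(|q_\rho|).
\end{equation}

\subsection{Tangential and mixed derivatives}

\begin{lemma}\label{l:rot}
Let $v$ be either $u$ or $q$. At $(t_n,x_n)$, for $i,j\ge2$,
\[
v_{ij}=(\delta_{ij}+o(1))\frac{v_1}\rho,\qquad |v_{1j}|\le\frac{C|v_{11}|+o(|v_1|)}\rho .
\]
\end{lemma}

\begin{proof}
Both $u_1$ and $x_1u_j-x_ju_1$ solve the linearized equation. Hence their quotient $Q=(x_1u_j-x_ju_1)/u_1$ solves
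\[
Q_t=\Delta Q+2\nabla\log|u_1|\cdot\nabla Q .
\]
By Lemma~\ref{l:refl} and \eqref{limits}, $|Q|\le2R_*$ on each compact set of $(s,y)$ for large $n$. A subsequence converges, with its spatial gradient, to a bounded solution on $\{s\le0\}$. In the variables $(s,\varsigma,y_2,\dots,y_N)$, the limit satisfies
\[
Q_s=\Delta Q+2(1-\tilde b(\varsigma))Q_\varsigma ,
\]
where $\tilde b$ equals $-\mu$, $b(z_*+\cdot)$ or $1$ in the three cases of \eqref{limits}.

Let $\Theta$ be a translation backward in $s$, or a translation in $(y_2,\dots,y_N)$. Then $Q\circ\Theta-Q$ solves the same equation. Suppose that its supremum $\delta$ is positive. Translate along a maximizing sequence and pass to the limit, using that $\tilde b$ is bounded and Lipschitz. The strong maximum principle gives a bounded function $\hat Q$ with $\hat Q\circ\Theta-\hat Q\equiv\delta$ on $\{s\le0\}$. Iterating $\Theta$ contradicts boundedness. The same argument applies to $-Q$, so $Q$ depends only on $\varsigma$.

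Now $Q'$ is a multiple of $\exp(-2\int_0^\varsigma(1-\tilde b))$, which is not integrable at $-\infty$. Thus $Q$ is constant. We conclude that $\nabla Q(t_n,x_n)\to0$.

Differentiating $x_1v_j-x_jv_1=Qv_1$ at $x_n$ gives
\[
\rho v_j=Qv_1,\qquad \rho v_{1j}=Qv_{11}+v_1\partial_1Q-v_j,\qquad \rho v_{ij}=\delta_{ij}v_1+v_1\partial_iQ+Qv_{1i}.
\]
These identities and \eqref{first} prove the lemma.
\end{proof}

\subsection{The local speed and radial concavity}\label{ss:radial}

Assume now that $H\ge0$. Then $Y$ is nondecreasing with limit $1$, and
\begin{equation}\label{bsign}
1-b=1-Y+H/Y\ge1-Y\ge0 .
\end{equation}

\begin{proposition}\label{p:radial}
If $t_n,\rho_n\to\infty$ and $(r_n)_+=o(\sqrt{t_n})$, then for large $n$ we have, at $(t_n,x_n)$,
\[
-q_{\rho\rho}\asymp H\bigl(U^{-1}(u)\bigr)+\frac{1-u}\rho ,
\]
with constants that may depend on the sequence.
\end{proposition}

For $|r|\le\sqrt t$ and large $t$, define the local speed $\mathsf c(t,x)$ by
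\begin{equation}\label{c}
u_{\rho\rho}+\mathsf c\,u_\rho+f(u)=0 .
\end{equation}
By \eqref{limits}, $\mathsf c\to2$ uniformly. We need the next term.

\begin{lemma}\label{l:speed}
We have $t(2-\mathsf c)\to m+\frac12$ uniformly as $t\to\infty$ with $r\ge-\log^2t$ and $r/\sqrt t\to0$.
\end{lemma}

\begin{proof}
We work in $|r|\le\sqrt t$, with $t$ large. Set
\[
\mathsf v=\frac{u_t}{|\nabla u|},\qquad \mathsf n=-\frac{\nabla u}{|\nabla u|},\qquad \cD=\partial_t-\Delta-2\nabla\log|\nabla u|\cdot\nabla .
\]
Lemmas~\ref{l:refl} and~\ref{l:rot} give
\[
|D\mathsf n|\le\frac Ct,\qquad \mathsf c=\mathsf v+\frac{N-1}{2t}+o(1/t).
\]
So we must show that $\mathcal E=\mathsf v-2+k/t$ is $o(1/t)$. Since $u_t$ and $\nabla u$ solve the linearized equation, $\cD\mathsf v=|D\mathsf n|^2\mathsf v$. Fix $A\ge1$ such that $|\mathcal E|\le A$ and $|\cD\mathcal E|\le A/(4t^2)$.

\emph{Boundary values.} Let $p=-q_\rho$. Equation \eqref{c} reads
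\[
(\mathsf c-2)p=(1-p)^2+q_{\rho\rho}+g(u)-1 .
\]
Fix $\eta\in(0,1/5]$. On $r=\eta\sqrt t$, Proposition~\ref{p:edge} gives
\[
t(\mathsf c-2)\to\Bigl(\frac m\eta-\frac\eta2\Bigr)^2-\frac m{\eta^2}-\frac12=-m-\frac12+\frac{\eta^2}4 .
\]
Thus $t\mathcal E\to\eta^2/4$ there.

\emph{The drift.} By Lemmas~\ref{l:refl} and~\ref{l:rot},
\[
\cD r=-2(1+u_{\rho\rho}/u_\rho)+O(1/t).
\]
In the first two cases of \eqref{limits}, this tends to $-2(1+\mu)$ and to $-2(1-b(z_*))\le0$, respectively. In the third case, $1+u_{\rho\rho}/u_\rho=1-p+p_\rho/p$, and Proposition~\ref{p:edge} gives $\cD r\le r/t+o(1/r)$. So there is $L$ such that, for large $t$,
\[
\cD r\le-2\quad(r\le-L),\qquad (1+r+L)\,\cD r\le r^2/t+o(1)\quad(r\ge-L).
\]

\emph{Comparison.} Consider the region $-2\log^2t\le r\le\eta\sqrt t$, $t\ge T_\eta$, with $T_\eta$ large. The $C^{1,1}$ function $\Gamma=r+(r+L)_+^2$ satisfies $\cD\Gamma\le-1$ there. Hence $G=3-\Gamma/(\eta^2t)$ takes values in $[1,4]$, and
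\[
\cD(t^{-j}G)\ge(\eta^{-2}-1-4j)t^{-j-1}\ge\tfrac12\eta^{-2}t^{-j-1}\qquad(j=1,2).
\]
Also, $\cD e^{-r-2\log^2t}$ is nonnegative for $r\le-L$, and is at least $-o(t^{-2})$ for $r\ge-L$. Therefore
\[
\overline{\mathcal E}=\Bigl(\frac{A\eta^2}t+\frac M{t^2}\Bigr)G+Ae^{-r-2\log^2t}
\]
satisfies $\cD\overline{\mathcal E}\ge|\cD\mathcal E|$ for every $M>0$. It dominates $|\mathcal E|$ on both lateral boundaries, and also at $t=T_\eta$ if $M$ is large. The maximum principle gives $|\mathcal E|\le\overline{\mathcal E}$.

Thus $t|\mathcal E|\le4A\eta^2+o(1)$ on $-\log^2t\le r\le\eta\sqrt t$. Since $A$ does not depend on $\eta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:radial}]
It suffices to treat the three cases of \eqref{limits}. Let $Z=U^{-1}(u)$. If $r_n\to-\infty$, then $-q_{\rho\rho}\sim\mu^2(1-u)\sim H(Z)$. If $r_n\to+\infty$ and $m=1$, then $Z=r+O(1)$, and Proposition~\ref{p:edge} gives $-q_{\rho\rho}\sim r^{-2}\sim H(Z)$. In both situations $(1-u)/\rho$ is of lower order, and we are done.

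In the remaining situations, fix $t=t_n$ and work on the segment $-\log^2t\le r\le r_n$ of the ray through $x_n$. Put $\theta=Z_\rho-1$. From \eqref{c} and \eqref{wave},
\begin{equation}\label{theta}
\theta_\rho+\mathsf a\,\theta=(2-\mathsf c)(1+\theta),\qquad \mathsf a=2(1-b(Z))-b(Z)\theta ,
\end{equation}
and
\begin{equation}\label{qrr}
-q_{\rho\rho}=H(Z)(1+\theta)^2+Y(Z)\theta_\rho .
\end{equation}
By \eqref{limits}, \eqref{tail} and Proposition~\ref{p:edge}, $(1+r_+)\theta\to0$ uniformly on the segment. With \eqref{rear} and \eqref{bsign}, this gives $\mathsf a\ge1$ for $r\le-L$, where $L$ is fixed, and $\mathsf a\ge-1/(2+2r_+)$ everywhere. Integrating \eqref{theta} from $r=-\log^2t$ and using Lemma~\ref{l:speed}, we obtain
\begin{equation}\label{thetabound}
|\theta|\le C(1+r_+)/t\qquad(-L\le r\le r_n).
\end{equation}

Suppose that $r_n\to+\infty$ and $m=0$. Then $1-b(Z)=O(e^{-r})$, so $t\,\mathsf a\theta\to0$ at $x_n$ by \eqref{thetabound}. Hence $t\theta_\rho\to1/2$, and \eqref{qrr} gives $-q_{\rho\rho}\sim H(Z)+1/(2t)$.

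Finally, suppose that $Z(t_n,x_n)\to z_*$. If $H(z_*)>0$, then $-q_{\rho\rho}\to H(z_*)$, and we are done. Let $H(z_*)=0$. Variation of constants and dominated convergence in \eqref{theta} give
\[
t\theta\to\Bigl(m+\frac12\Bigr)I,\qquad I=\int_{-\infty}^{z_*}\exp\Bigl(-2\int_z^{z_*}(1-b)\Bigr)dz .
\]
Consequently,
\[
t\theta_\rho\to\Bigl(m+\frac12\Bigr)\bigl(1-2(1-b(z_*))I\bigr).
\]
For $z\le z_*$, \eqref{bsign} and $H(z_*)=0$ give
\[
1-b(z)\ge1-Y(z)\ge1-Y(z_*)=1-b(z_*)\ge0 ,
\]
and $1-b(z)>1-b(z_*)$ for $z$ near $-\infty$. Hence $2(1-b(z_*))I<1$. So $t\theta_\rho$ has a positive limit, and \eqref{qrr} gives $-q_{\rho\rho}\asymp H(Z)+1/t$.
\end{proof}

\section{Completion of the proofs}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The assertions about $1-u$ were proved after Proposition~\ref{p:inner}. For \eqref{main}, it suffices to show that every sequence $(t_n,x_n)$ with $t_n\to\infty$ has a subsequence along which the two sides are comparable. There are three cases.

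\emph{Case 1: $x_n$ is bounded.} By Proposition~\ref{p:inner} and interior regularity, $t^{-\kappa}e^{2\mu t}(1-u)\to\Psi$ in $C^2_{\rm loc}(\R^N)$. Hence
\begin{equation}\label{core}
-t^{-\kappa}e^{2\mu t}D^2q\to D^2\Psi\quad\text{locally uniformly}.
\end{equation}
By \eqref{Psi}, $D^2\Psi$ is positive definite. In view of \eqref{rear}, both sides of \eqref{main} are comparable to $(1-u)\id$.

\emph{Case 2: $\rho_n\to\infty$ and $(r_n)_+=o(\sqrt{t_n})$.} Put $\alpha_n=-q_{\rho\rho}$ and $\beta_n=-q_\rho/\rho$. By \eqref{first} and Proposition~\ref{p:radial},
\[
\beta_n\asymp\frac{1-u}\rho,\qquad \alpha_n\asymp H(U^{-1}(u))+\beta_n,\qquad \alpha_n\le C\rho\beta_n .
\]
By Lemma~\ref{l:rot}, the tangential block of $-D^2q$ is $\beta_n(\id+o(1))$, and
\[
q_{1j}^2\le C\alpha_n^2/\rho^2+o(\beta_n^2)=o(\alpha_n\beta_n).
\]
So the mixed entries are negligible. Since $\rho\le3t$, \eqref{main} follows.

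\emph{Case 3: $r_n\ge\eta\sqrt{t_n}$ for some $\eta>0$.} Proposition~\ref{p:edge} gives $-D^2q\asymp\id/t$. By Proposition~\ref{p:global} and \eqref{tail}, $H(U^{-1}(u))=O(r^{-2})=O(1/t)$. Thus the right side of \eqref{main} is also comparable to $\id/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (i) follows from Theorem~\ref{thm2}. For pushed fronts, part (ii) is Proposition~\ref{p:pushed}. For pulled fronts, Proposition~\ref{p:phase} shows that translates of $u(t,\cdot)$ along a fixed ray converge locally uniformly to $U$. If $u(t_n,\cdot)$ is log-concave along a sequence $t_n\to\infty$, then so is $U$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\Lambda(t,x)=t^{-\kappa}e^{2\mu t}\lambda_{\min}(-D^2q)$. By Theorem~\ref{thm2}, for large $t$,
\[
\Lambda\ge c(1+\rho)^{-(N+1)/2}e^{\mu\rho}\quad(r\le0),\qquad \Lambda\ge ct^{-1-\kappa}e^{2\mu t}\quad(r\ge0).
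\]
By \eqref{core}, $\Lambda(t,\cdot)\to\lambda_{\min}(D^2\Psi)$ locally uniformly. The limit is positive and continuous, and by the first bound it tends to infinity with $\rho$. The two bounds also confine the infimum of $\Lambda(t,\cdot)$ to a fixed ball. Hence this infimum converges to the minimum of the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Equation \eqref{wave} gives $H=Y^2-2Y+g(U)$. Differentiating, we get
\[
(V^2H)'=V^2g'(U)U' .
\]
Thus $V^2H$ is first nondecreasing and then nonincreasing. Its limits are $0$ at $-\infty$ and $m$ at $+\infty$, so $H\ge0$.

(b) The front is pulled exactly when $\nu\le2$ \cite{HR}. The function $g(s)=(1-s)(1+\nu s)$ is concave, so (a) and Theorem~\ref{thm1} apply.

(c) Let $Y_0>0$ be the value of $-U'/U$ at the level $1/2$ for the wave of $s-s^2$. Choose a KPP reaction with $f'(0)=1$, $f(s)=s-s^2$ for $s\ge1/2$, and $g(1/4)<Y_0$. Its wave follows the same unstable manifold down to the level $1/2$. If this wave were log-concave, then at the level $1/4$ we would have $Y_0\le Y\le1$, and so $g=H+2Y-Y^2\ge Y_0$. This contradicts the choice of $f$.
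\end{proof}

\end{document}
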